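\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\inv}{\mathsf{inv}}
\newcommand{\rk}{\mathsf{rank}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\md}{\mathsf{maxdiag}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\hi}{\mathsf{hi}}
\newcommand{\wY}{\widehat{Y}}

\begin{document}

\title[Exact formulas for regularity]{Exact formulas for the regularity of $321$-avoiding Kazhdan--Lusztig varieties}
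\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Castelnuovo--Mumford regularity of the Kazhdan--Lusztig variety of every pair $w\le v$ in which $v$ avoids $321$. If $w$ also avoids $321$, the regularity is a sum of lengths of longest diagonals in explicit subsets of a skew shape. This replaces a lower bound of Robichaux by an exact formula. For arbitrary $w$, the regularity is given by the rank of an explicit matrix of indeterminates, so it can be computed in randomized polynomial time. This general case contains the nonvanishing problem for Littlewood--Richardson coefficients.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Kazhdan--Lusztig varieties} are local models for Schubert varieties \cite{WY08}. For permutations $w\le v$ in $S_n$, write $R_{v,w}=\CC[{\bf z}^v]/J_{v,w}$ for the coordinate ring of the corresponding variety. If $v$ avoids $321$, then $J_{v,w}$ is homogeneous for every $w\le v$, and one can ask for the \emph{Castelnuovo--Mumford regularity} of $R_{v,w}$. Rajchgot--Robichaux--Weigandt \cite{RRW} reduced this question to finding a longest subword with Demazure product $w$ inside a reduced word for $v$. In general there are exponentially many subwords to compare.

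Robichaux \cite{Rob} studied the case in which $w$ also avoids $321$. She gave an algorithm that bounds the regularity from below, proved that the bound is attained for \emph{lower decomposable} pairs, and left open the problem of an exact algorithm for all pairs. We solve that problem, and then remove the assumption on $w$.

\subsection{Summary of Results}
A $321$-avoiding permutation $w$ has a skew shape $\Sh(w)$ with $\inv(w)$ cells. In Section~\ref{sec:shapes} we attach to each cell $x$ two integers $\alpha(x)$ and $\beta(x)$. They are the extreme amounts by which $x$ can be shifted along its antidiagonal when $\Sh(w)$ is placed inside $\Sh(v)$. For $k\in\ZZ$ put
\[\Lambda_k=\{x\in\Sh(w):\alpha(x)\le k<\beta(x)\}.\]
A \emph{diagonal} is a set of cells running strictly from northwest to southeast. Let $\md(\Lambda)$ be the largest size of a diagonal in $\Lambda$.

\begin{theorem}\label{thm:diag}
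For all $321$-avoiding permutations $w\le v$,
\[\reg(R_{v,w})=\sum_{k\in\ZZ}\md(\Lambda_k).\]
Moreover, Construction~\ref{con:main} produces a maximal $K$-skew excited Young diagram for $v,w$ in polynomial time.
\end{theorem}

\begin{example}\label{ex:intro}
Take the pair
\begin{align*}
v&=(5,10,11,12,1,13,2,3,14,4,6,7,8,9),\\
w&=(1,2,5,6,10,3,4,11,7,13,8,9,12,14)
\end{align*}
from \cite[Section~4.3]{Rob}, for which the algorithm given there returns $5$. Here $\beta=1$ on all of $\Sh(w)$, and the values of $\alpha$ are
\[
\begin{array}{c|rrrrrr}
 &3&4&5&6&7&8\\\hline
1&\underline{0}&0\\
2&0&\underline{0}\\
3&0&0&-1&\underline{-1}&-1\\
4&&&-1&-1&\underline{-1}\\
5&&&&0&0&\underline{0}
\end{array}
\]
So $\Lambda_{-1}$ is a $2\times3$ rectangle, $\Lambda_0=\Sh(w)$, and the other $\Lambda_k$ are empty. A longest diagonal of $\Lambda_0$ is underlined. Theorem~\ref{thm:diag} gives $\reg(R_{v,w})=2+5=7$.
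\end{example}

A permutation $w$ below a $321$-avoiding $v$ may well contain $321$. To treat all $w$, define $n\times n$ matrices $B=(b_{ij})$ and $A=(a_{jk})$ as follows:
\begin{equation}\label{eq:patterns}
\begin{aligned}
&b_{ij}\text{ is an indeterminate if } i<j \text{ and } w_i>w_j,\\
&a_{jk}\text{ is an indeterminate if } j\le k \text{ and } w_j\ge v_k,
\end{aligned}
\end{equation}
and all other entries are zero. Let $Y(v,w)\subseteq\CC^{n\times n}$ be the Zariski closure of the set of complex specializations of the product $BA$. Let $\mathcal J(v,w)$ be the Jacobian matrix of the entries of $BA$ with respect to the indeterminates. Each entry of $\mathcal J(v,w)$ is zero or a single indeterminate.

\begin{theorem}\label{thm:rank}
If $v$ avoids $321$ and $w\le v$ is arbitrary, then
\[\reg(R_{v,w})=\dim Y(v,w)-\inv(w)=\operatorname{rank}\mathcal J(v,w)-\inv(w).\]
In particular, the regularity can be computed in randomized polynomial time with one-sided error.
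\end{theorem}

\begin{example}
Let $v=456123$ and $w=145326$, so $\inv(w)=5$. The nonzero entries of $BA=(y_{ik})$ lie in rows $2,3,4$ and columns $4,5,6$:
\[\begin{pmatrix}
b_{24}a_{44}&b_{24}a_{45}+b_{25}a_{55}&b_{24}a_{46}\\
b_{34}a_{44}&b_{34}a_{45}+b_{35}a_{55}&b_{34}a_{46}\\
0&b_{45}a_{55}&0
\end{pmatrix}.\]
These seven entries satisfy the single relation $y_{24}y_{36}=y_{26}y_{34}$. Hence $\reg(R_{v,w})=6-5=1$. Indeed, $J_{v,w}$ defines the $3\times3$ matrices of rank at most one whose middle column is zero.
\end{example}

One can instead keep the assumption on $w$ and drop the one on $v$. In Section~\ref{sec:moves} we define a poset $\Pi(Q_v,w)$, whose \emph{width} is the largest size of an antichain.

\begin{theorem}\label{thm:width}
If $w$ avoids $321$, $v\ge w$ is arbitrary, and $J_{v,w}$ is homogeneous, then $\reg(R_{v,w})$ is the width of $\Pi(Q_v,w)$. It can be computed in deterministic polynomial time.
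\end{theorem}

The three theorems also determine the $a$-invariant.

\begin{corollary}\label{cor:ainv}
If $v$ avoids $321$ and $w\le v$, then $a(R_{v,w})=\dim Y(v,w)-\inv(v)$. If $w$ also avoids $321$, then
\[a(R_{v,w})=\inv(w)-\inv(v)+\sum_{k\in\ZZ}\md(\Lambda_k).\]
In the setting of Theorem~\ref{thm:width}, the same equation holds with the width of $\Pi(Q_v,w)$ in place of the sum.
\end{corollary}

Two questions remain open. We do not have a deterministic polynomial-time algorithm in the setting of Theorem~\ref{thm:rank}. Proposition~\ref{prop:LR} shows that such an algorithm would have to decide the nonvanishing of Littlewood--Richardson coefficients, even if $w$ is assumed to avoid $4321$. We also do not treat homogeneous ideals $J_{v,w}$ for which both permutations contain $321$.

\subsection{Context in Literature}
The closest earlier work is \cite{Rob}, which covers lower decomposable pairs and, through them, two-sided mixed ladder determinantal varieties. A first version of that paper claimed an algorithm for all $321$-avoiding pairs, and the current version withdraws the claim. Ghorpade--Krattenthaler \cite{GK} had earlier computed $a$-invariants of many ladder determinantal rings. Formulas that add up longest diagonals over level sets are due to Rajchgot--Robichaux--Weigandt \cite{RRW}, for vexillary matrix Schubert varieties and for Grassmannian pairs. Theorem~\ref{thm:diag} extends this type of formula to all $321$-avoiding pairs. Its proof uses the classical exchange argument for maximum antichains, which goes back to Dilworth \cite{Dil}.

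Pechenik--Speyer--Weigandt \cite{PSW} found a combinatorial formula for the regularity of every matrix Schubert variety. These varieties are the Kazhdan--Lusztig varieties with $v=(m+1,\dots,2m,1,\dots,m)$ and $w\in S_m\subset S_{2m}$. Thus the settings of \cite{PSW} and \cite{Rob}, neither of which contains the other, both fall under Theorem~\ref{thm:rank}.

The proof of Theorem~\ref{thm:rank} uses grids of subspaces. Up to conventions these are the bioriented flags of Cibotaru \cite{Cib}. In a related direction, Nguyen-Dang--Wang \cite{NW} used globally generated bundles on Bott--Samelson varieties to study the supports of ordinary Grothendieck polynomials. Generic ranks have been used before in Schubert calculus: Pak--Robichaux \cite{PR} turned a criterion of Purbhoo \cite{Pur} into a randomized test for the vanishing of Schubert coefficients. We use none of these results in our proofs.

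\subsection{Outline}
Section~\ref{sec:comb} covers subwords and skew shapes. Section~\ref{sec:alg} recalls how subwords control regularity. Section~\ref{sec:main} contains the main construction and the proofs of Theorems~\ref{thm:diag} and~\ref{thm:width}. Section~\ref{sec:all} proves Theorem~\ref{thm:rank} and Corollary~\ref{cor:ainv}, and gives the connection with Littlewood--Richardson coefficients.

\section{Combinatorial Background}\label{sec:comb}

\subsection{Subwords and Demazure products}
Let $u\in S_n$, written $u_1\cdots u_n$. An \textbf{inversion} of $u$ is a pair of positions $(i,j)$ with $i<j$ and $u_i>u_j$, and $\inv(u)$ is the number of inversions. Put
\[\rk_u(q,t)=\#\{j\le q:u_j\le t\},\qquad \rho_u(q,t)=\#\{j\ge q:u_j\le t\}.\]
In Bruhat order, $w\le v$ if and only if $\rk_w\ge\rk_v$. Equivalently $\rho_w\le\rho_v$, and equivalently
\begin{equation}\label{eq:NE}
\#\{j<q:w_j>t\}\le\#\{j<q:v_j>t\}\quad\text{for all }q,t.
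\end{equation}
The permutation $s_pu$ is obtained from $u$ by exchanging the values $p$ and $p+1$. If $s_pu<u$, every inversion of $s_pu$ is an inversion of $u$.

The \textbf{Demazure product} $\delta(Q)\in S_n$ of a word $Q$ in the letters $1,\dots,n-1$ is its product in the $0$-Hecke monoid. Thus $\delta(pQ)$ is the longer of $\delta(Q)$ and $s_p\delta(Q)$. Two words have the same Demazure product exactly when they are connected by commutations, braid moves, and the moves $pp\leftrightarrow p$. Define
\[d(Q,w)=\max\{\text{length of }R: R\text{ is a subword of }Q\text{ with }\delta(R)=w\},\]
with $\max\emptyset=-\infty$.

The Rothe diagram of $v$ is $D(v)=\{(i,v_j):(i,j)\text{ is an inversion of }v\}$. If row $i$ of $D(v)$ has $c_i$ boxes, let $Q_v$ be the concatenation of the words $(i+c_i-1,\dots,i+1,i)$ for $i=1,\dots,n$. This is a reduced word for $v$. Put $d(v,w)=d(Q_v,w)$. This number is finite exactly when $w\le v$, and it is then the degree of the unspecialized Grothendieck polynomial $\mathfrak G_{v,w}$ of \cite{WY12,RRW}.

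\begin{lemma}\label{lem:rec}
Suppose $v$ avoids $321$, $s=s_p$, and $v'=sv<v$. Then $v'$ avoids $321$, and for every $w\in S_n$,
\[d(v,w)=\begin{cases}
d(v',w)&\text{if }sw>w,\\
1+\max\{d(v',w),\,d(v',sw)\}&\text{if }sw<w.
\end{cases}\]
\end{lemma}
\begin{proof}
Inversions of $v'$ are inversions of $v$, so $v'$ avoids $321$. All reduced words of $v$ are connected by commutations \cite{BJS}, so we may compute $d(v,w)$ in the word $pQ_{v'}$. If $sw>w$, no subword with product $w$ uses the first letter. If $sw<w$, then $\delta(pR)=w$ exactly when $\delta(R)\in\{w,sw\}$. In particular the first letter can be added to any subword for $w$ that omits it, so a longest subword uses it.
\end{proof}

\subsection{Skew shapes}\label{sec:shapes}
We use matrix coordinates on $\ZZ^2$. The \textbf{label} of a cell $(r,c)$ is $r+c-1$. Write $(r,c)\preceq(r',c')$ if $r\le r'$ and $c\ge c'$. The antichains of $\preceq$ are the diagonals. Two cells whose labels differ by at most one are comparable. Put $\varepsilon=(1,-1)$.

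Let $u$ avoid $321$, and let $i_1<\dots<i_e$ be the positions with $u(i)>i$. These positions are left-to-right maxima, and all other positions are right-to-left minima. So row $i_r$ of $D(u)$ has $u(i_r)-i_r$ boxes, and the other rows are empty. Define
\[\Sh(u)=\{(r,c):1\le r\le e,\ \ i_r\le r+c-1<u(i_r)\}.\]
Reading its labels from right to left in each row, from the top row down, gives $Q_u$. This reading order extends $\preceq$. Both ends of the rows move weakly to the right as $r$ increases. Hence $\Sh(u)$ is \textbf{convex}: if $x\preceq y\preceq z$ and $x,z\in\Sh(u)$, then $y\in\Sh(u)$.

After empty columns are deleted, $\Sh(v)$ is the shape $\mathcal R_v$ of \cite{Rob}. By \cite[Section~2.2]{Rob}, when $w\le v$ both avoid $321$, the \textbf{$K$-skew excited Young diagrams} for $v,w$ are the subsets of this shape whose reading word has Demazure product $w$. Such a diagram is \textbf{maximal} if it has $d(v,w)$ cells.

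For such a pair and $x\in\Sh(w)$, the set $\{k:x+k\varepsilon\in\Sh(v)\}$ is nonempty, because each letter of $Q_w$ occurs in $Q_v$. By convexity it is an interval of integers, say $[k^-(x),k^+(x)]$. Define
\begin{equation}\label{eq:alphabeta}
\alpha(x)=\max_{y\preceq x}k^-(y),\qquad \beta(x)=\min_{y\succeq x}k^+(y),
\end{equation}
where $y$ ranges over $\Sh(w)$. Both functions are weakly increasing for $\preceq$.

The next lemma is a form of the set-valued tableau description for $321$-avoiding permutations; compare \cite{Mat}. We include a proof.

\begin{lemma}\label{lem:hecke}
Let $w$ avoid $321$. A word $R=(R_1,\dots,R_m)$ has $\delta(R)=w$ if and only if there is a surjection $f:\{1,\dots,m\}\to\Sh(w)$ such that $f(t)$ has label $R_t$ for all $t$, and
\begin{equation}\label{eq:order}
\max f^{-1}(x)<\min f^{-1}(y)\quad\text{whenever }x\prec y.
\end{equation}
\end{lemma}
\begin{proof}
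Call $R$ \emph{good} if such an $f$ exists. The word $Q_w$ is good. By convexity it suffices to check \eqref{eq:order} for cells that share an edge, and their labels differ by one. So commutations preserve goodness. Doubling a letter also preserves it.

If $x\prec y$ have the same label, then $x+(1,0)$ and $x+(0,-1)$ lie in $\Sh(w)$ strictly between them. In a good word, at least two positions therefore separate $f^{-1}(x)$ from $f^{-1}(y)$. Consequently $R_t=R_{t+1}$ forces $f(t)=f(t+1)$, and one of the two letters can be deleted. Also, a good word has no factor $(p,p\pm1,p)$. Such a factor would give $f(t)\prec f(t+1)\prec f(t+2)$ with only one separating position. So no braid move applies to a good word, and every word with product $w$ is good.

Conversely, let $R$ be good. If $f(t+1)$ precedes $f(t)$ in reading order, the two cells are incomparable by \eqref{eq:order}, so $R_t$ and $R_{t+1}$ commute. Thus commutations sort $R$ into $Q_w$ with some letters repeated consecutively, and $\delta(R)=w$.
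\end{proof}

\section{Castelnuovo--Mumford Regularity of Kazhdan--Lusztig Varieties}\label{sec:alg}

Let $S$ be a standard graded polynomial ring in $N$ variables and $I$ a homogeneous ideal. The \textbf{regularity} $\reg(S/I)$ is the largest $j-i$ with $\operatorname{Tor}_i^S(S/I,\CC)_j\ne0$. The \textbf{$a$-invariant} is minus the lowest degree in which the graded canonical module is nonzero. Write the Hilbert series of $S/I$ as $K(t)/(1-t)^N$. If $S/I$ is Cohen--Macaulay, then
\begin{equation}\label{eq:CM}
\reg(S/I)=\deg K-\operatorname{ht}I,\qquad a(S/I)=\deg K-N.
\end{equation}

We use the conventions of \cite{RRW,Rob}. Let $M^{(v)}$ be the $n\times n$ matrix with $1$ in the positions $(i,v_i)$, a variable $z_{ij}$ in each position $(i,j)\in D(v)$, and $0$ elsewhere. Let $\CC[{\bf z}^v]$ be the polynomial ring in these variables. For $w\le v$, the ideal $J_{v,w}$ is generated by the minors of size $\rk_w(i,j)+1$ of the northwest $i\times j$ submatrix of $M^{(v)}$, for all $(i,j)$. It suffices to take $(i,j)$ in the \textbf{essential set}, which consists of the southeast corners of $D(w)$ \cite{Ful}.

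The product of $\operatorname{Spec}R_{v,w}$ with an affine space is an open subset of a Schubert variety \cite[Lemma~A.4]{KL}. So $R_{v,w}$ is a Cohen--Macaulay domain with rational singularities \cite[Section~3.4]{BK}, and $J_{v,w}$ has height $\inv(w)$. If $v$ avoids $321$, then $J_{v,w}$ is homogeneous for every $w\le v$ \cite{Knu}.

The following is the argument of \cite[Proposition~6.4]{RRW}, stated in the generality we need.

\begin{proposition}\label{prop:reg}
If $w\le v$ and $J_{v,w}$ is homogeneous, then
\[\reg(R_{v,w})=d(v,w)-\inv(w),\qquad a(R_{v,w})=d(v,w)-\inv(v).\]
\end{proposition}
\begin{proof}
By Woo--Yong \cite{WY12}, the Stanley--Reisner ideal of the subword complex of $(Q_v,w)$ is an initial ideal of $J_{v,w}$. The two ideals have the same Hilbert series. By \cite[Theorem~4.1]{KM},
\[K(t)=\sum_P(-1)^{|P|-\inv(w)}(1-t)^{|P|},\]
where $P$ ranges over the sets of positions of $Q_v$ whose subword has Demazure product $w$. Each largest $P$ contributes $(-1)^{\inv(w)}$ to the coefficient of $t^{d(v,w)}$. So $\deg K=d(v,w)$, and \eqref{eq:CM} applies.
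\end{proof}

\section{Main Construction and Proofs}\label{sec:main}

Throughout this section $w$ avoids $321$.

\subsection{The poset of moves}\label{sec:moves}
Let $Q$ be any word that contains a reduced word for $w$. For $x\in\Sh(w)$, let $\Pos(x)$ be the set of positions of $Q$ carrying the label of $x$. A \textbf{filling} assigns to each $x$ a nonempty set $T(x)\subseteq\Pos(x)$ such that $\max T(x)<\min T(y)$ whenever $x\prec y$. The sets $T(x)$ are pairwise disjoint. By Lemma~\ref{lem:hecke}, the subwords with Demazure product $w$ are exactly those supported on $\bigcup_xT(x)$ for a filling $T$.

A \textbf{placement} $\varphi$ is a filling by single positions. Pointwise minima and maxima of placements are placements. So there are a least placement $\varphi^-$ and a greatest placement $\varphi^+$.

A \textbf{move at $x$} is a triple $\mu=(x,t,t')$, where $t<t'$ are consecutive elements of $\Pos(x)$ with $\varphi^-(x)\le t$ and $t'\le\varphi^+(x)$. Let $\varphi_\mu$ be the least placement whose value at $x$ is at least $t'$. The function equal to $\varphi^+$ on $\{y:y\succeq x\}$ and to $\varphi^-$ elsewhere is such a placement. Hence
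\begin{equation}\label{eq:local}
\varphi_\mu(y)=\varphi^-(y)\quad\text{unless }y\succeq x.
\end{equation}
For moves $\mu=(x,t,t')$ and $\nu=(y,u,u')$, write
\[\mu<\nu\quad\text{if}\quad x\prec y\ \text{ and }\ \varphi_\mu(y)\ge u'.\]
If $\mu<\nu$, then $\varphi_\mu\ge\varphi_\nu$ by the minimality of $\varphi_\nu$. So $<$ is transitive, and it is a strict partial order. Let $\Pi(Q,w)$ be the resulting poset of moves.

\begin{proposition}\label{prop:width}
We have $d(Q,w)=\inv(w)+\operatorname{width}\Pi(Q,w)$.
\end{proposition}
\begin{proof}
Let $T$ be a filling. Any choice of one element from each $T(x)$ is a placement, so $\varphi^-\le\min T\le\max T\le\varphi^+$. Take all moves $(x,t,t')$ with $\min T(x)\le t<t'\le\max T(x)$. There are at least $\sum_x(|T(x)|-1)$ of them. Let $\mu=(x,t,t')$ and $\nu=(y,u,u')$ be two of them with $x\prec y$. Comparing $\varphi_\mu$ with the placement equal to $\max T$ at $x$ and to $\min T$ elsewhere gives $\varphi_\mu(y)\le\min T(y)\le u$. So these moves form an antichain, which proves one inequality.

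Conversely, let $\mathcal A$ be an antichain. Define
\begin{equation}\label{eq:lohi}
\begin{aligned}
\lo(y)&=\max\big(\{\varphi^-(y)\}\cup\{\varphi_\mu(y):\mu\in\mathcal A\text{ is a move at some }x\prec y\}\big),\\
\hi(y)&=\max\big(\{\varphi^-(y)\}\cup\{\varphi_\mu(y):\mu\in\mathcal A\text{ is a move at some }x\preceq y\}\big),
\end{aligned}
\end{equation}
and $T(y)=\Pos(y)\cap[\lo(y),\hi(y)]$. If $y\prec z$, every placement that occurs in $\hi(y)$ also occurs in $\lo(z)$. So $\hi(y)<\lo(z)$, and $T$ is a filling. If $(y,u,u')\in\mathcal A$, then $\hi(y)\ge u'$, and $\lo(y)\le u$ because $\mathcal A$ is an antichain. Thus $|T(y)|-1$ is at least the number of moves of $\mathcal A$ at $y$. Summing over $y$ gives $\sum_y|T(y)|\ge\inv(w)+|\mathcal A|$.
\end{proof}

\subsection{Main Construction}
Now suppose that $v\ge w$ also avoids $321$, and take $Q=Q_v$. The positions of $Q$ are the cells of $\Sh(v)$. We record the element $x+k\varepsilon$ of $\Pos(x)$ by the integer $k$.

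\begin{lemma}\label{lem:poset}
The poset $\Pi(Q_v,w)$ is isomorphic to $\{(x,k):x\in\Lambda_k\}$, where $(x,k)<(y,k')$ if and only if $x\prec y$ and $k\ge k'$.
\end{lemma}
\begin{proof}
If $y=x+(1,0)$ or $y=x+(0,-1)$, then $x+k\varepsilon$ is read before $y+k'\varepsilon$ exactly when $k\le k'$. So placements are the weakly increasing functions $\varphi:\Sh(w)\to\ZZ$ with $k^-\le\varphi\le k^+$. By \eqref{eq:alphabeta}, $\varphi^-=\alpha$ and $\varphi^+=\beta$. The moves are therefore the triples $\mu=(x,k,k+1)$ with $x\in\Lambda_k$. We have $\varphi_\mu(y)=\max\{\alpha(y),k+1\}$ for $y\succeq x$, while \eqref{eq:local} gives the other values. If $y\in\Lambda_{k'}$, then $\alpha(y)\le k'$. So for $x\prec y$, the inequality $\varphi_\mu(y)\ge k'+1$ holds exactly when $k\ge k'$.
\end{proof}

\begin{construction}\label{con:main}
For each $k$, choose among the longest diagonals of $\Lambda_k$ one that minimizes the sum of $r-c$ over its cells $(r,c)$. Call it $\Delta_k$. For $y\in\Sh(w)$ put
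\begin{align*}
\lo(y)&=\max\big(\{\alpha(y)\}\cup\{k+1:\Delta_k\text{ contains some }x\prec y\}\big),\\
\hi(y)&=\max\big(\{\alpha(y)\}\cup\{k+1:\Delta_k\text{ contains some }x\preceq y\}\big).
\end{align*}
Define $D_{\max}(v,w)=\{y+k\varepsilon:y\in\Sh(w),\ \lo(y)\le k\le\hi(y)\}$.
\end{construction}

The diagonals $\Delta_k$ are chosen independently. The next lemma shows that they never conflict.

\begin{lemma}\label{lem:exchange}
If $k<k'$, there are no $x\in\Delta_{k'}$ and $y\in\Delta_k$ with $x\prec y$.
\end{lemma}
\begin{proof}
Suppose there are such pairs. Let $X\subseteq\Delta_k$ and $X'\subseteq\Delta_{k'}$ be the sets of cells that occur in them. For each such pair,
\[\alpha(x)\le\alpha(y)\le k<k'<\beta(x)\le\beta(y).\]
So $X\cup X'\subseteq\Lambda_k\cap\Lambda_{k'}$. Put
\[\Delta=(\Delta_k\setminus X)\cup X'\subseteq\Lambda_k,\qquad \Delta'=(\Delta_{k'}\setminus X')\cup X\subseteq\Lambda_{k'}.\]
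Let $x\in X'$ and $z\in\Delta_k\setminus X$. We cannot have $x\prec z$, since $z\notin X$. We cannot have $z\preceq x$, since then $z$ would be strictly below another cell of $\Delta_k$. Hence the union defining $\Delta$ is disjoint and $\Delta$ is a diagonal. The same holds for $\Delta'$ by symmetry. Since $|\Delta|+|\Delta'|=|\Delta_k|+|\Delta_{k'}|$, the set $\Delta$ is a longest diagonal of $\Lambda_k$.

List $\Delta=\{x_1,\dots,x_m\}$ and $\Delta_k=\{y_1,\dots,y_m\}$ from northwest to southeast. The cells $x_i$ and $y_i$ are comparable. For if $x_i$ were strictly northwest of $y_i$, then $x_1,\dots,x_i,y_i,\dots,y_m$ would be a longer diagonal, and the opposite case is symmetric. Each $x_i$ satisfies $x_i\preceq y_j$ for some $j$, so $y_i\prec x_i$ is impossible. Thus $x_i\preceq y_i$ for all $i$. As $\Delta\ne\Delta_k$ and $r-c$ is strictly increasing for $\preceq$, this contradicts the choice of $\Delta_k$.
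\end{proof}

\subsection{Proof of Theorems~\ref{thm:diag} and~\ref{thm:width}}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
By Lemma~\ref{lem:poset}, the elements of an antichain of $\Pi(Q_v,w)$ with a given $k$ form a diagonal of $\Lambda_k$. So the width is at most $\sum_k\md(\Lambda_k)$. By Lemma~\ref{lem:exchange}, $\{(x,k):x\in\Delta_k\}$ is an antichain of this size. Propositions~\ref{prop:reg} and~\ref{prop:width} now give the formula.

For this antichain, \eqref{eq:lohi} specializes to Construction~\ref{con:main}. So $D_{\max}(v,w)$ is a maximal diagram. At most $n$ of the sets $\Lambda_k$ are nonempty for each cell of $\Sh(w)$, and each $\Delta_k$ is an optimal path in an acyclic digraph. Hence the construction takes polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
The formula follows from Propositions~\ref{prop:reg} and~\ref{prop:width}. There are at most $\inv(v)\inv(w)$ moves. Each of $\varphi^-$ and $\varphi_\mu$ is found by placing the cells in reading order at their earliest allowed positions, and $\varphi^+$ is found symmetrically. The width of a poset is computed by bipartite matching \cite{Fulk}.
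\end{proof}

\begin{example}
In Example~\ref{ex:intro}, $\Delta_0$ is the underlined diagonal and $\Delta_{-1}=\{(3,6),(4,7)\}$. The diagram $D_{\max}(v,w)\subseteq\Sh(v)$ has $15+7=22$ cells:
\[\begin{matrix}
\cdot&\cdot&+&+\\
\cdot&+&\cdot&+&\cdot&\cdot&+&+\\
\cdot&+&+&\cdot&\cdot&+&\cdot&+\\
\cdot&+&+&+&+&\cdot&+&\cdot\\
&\cdot&\cdot&+&+&+&\cdot&+\\
&&&\cdot&+&+&+&\cdot
\end{matrix}\]
\end{example}

\section{Regularity for Arbitrary $w$}\label{sec:all}

In this section $v$ avoids $321$ and $w$ is arbitrary. We show that $\dim Y(v,w)=d(v,w)$ by proving two inequalities, each by induction on $\inv(v)$. Write $y_{ik}$ for the coordinates on $\CC^{n\times n}$, and $y_i$ for the $i$th row of a matrix $y$. On the product $BA$,
\begin{equation}\label{eq:y}
y_{ik}=\sum_{j\,:\ i<j\le k,\ \ w_i>w_j\ge v_k}b_{ij}a_{jk}.
\end{equation}
In the inductive steps we fix $s=s_p$ with $v'=sv<v$, and we put $\kappa=v^{-1}(p)$.

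\subsection{The lower bound}

\begin{lemma}\label{lem:incl}
Suppose $u=w$ or $u=sw<w$, and suppose $u\le v'$. Then $Y(v',u)\subseteq Y(v,w)$.
\end{lemma}
\begin{proof}
Every inversion of $u$ is an inversion of $w$. So each entry of $B$ allowed by \eqref{eq:patterns} for $(v',u)$ is allowed for $(v,w)$. Entries of $A$ that occur in no term of \eqref{eq:y} for $(v',u)$ can be set to zero without changing the product. It remains to show that the other entries of $A$ are allowed for $(v,w)$.

So let $i<j\le k$ and $u_i>u_j\ge v'_k$. We must show that $w_j\ge v_k$. By \eqref{eq:NE} for $u\le v'$, there is $l<j$ with $v'_l>u_j$. Thus $(l,k)$ is an inversion of $v'$, and hence of $v$. The entry $p+1$ precedes $p$ in $v$, and $v$ avoids $321$, so $v_k\ne p+1$. Therefore $v_k\le v'_k\le u_j$. Either $u_j\le w_j$ or $(u_j,w_j)=(p+1,p)$. In both cases $v_k\le w_j$.
\end{proof}

\begin{proposition}\label{prop:lower}
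If $w\le v$, then $\dim Y(v,w)\ge d(v,w)$.
\end{proposition}
\begin{proof}
If $v$ is the identity, both sides are $0$. Otherwise choose $s$ as above. If $sw>w$, then $d(v',w)=d(v,w)$ is finite by Lemma~\ref{lem:rec}, so $w\le v'$. Lemma~\ref{lem:incl} and induction finish this case.

Suppose $sw<w$, and put $i=w^{-1}(p+1)<j=w^{-1}(p)$. We claim that $j\le\kappa$. Since $\rho_v(j,p)\ge\rho_w(j,p)\ge1$, the permutation $v$ has an entry at most $p$ in a position at least $j$. If $j>\kappa$, this entry would complete a $321$ pattern with $p+1$ and $p$.

By \eqref{eq:y}, it follows that $y_{i\kappa}=b_{ij}a_{j\kappa}$ is not identically zero on $Y(v,w)$. Now let $u\in\{w,sw\}$ satisfy $u\le v'$. Since $u_i\le p+1=v'_\kappa$, the sum \eqref{eq:y} for $y_{i\kappa}$ is empty for the pair $(v',u)$. By Lemma~\ref{lem:incl}, $Y(v',u)$ is a proper closed subset of the irreducible variety $Y(v,w)$. So $\dim Y(v,w)\ge1+d(v',u)$ by induction, and Lemma~\ref{lem:rec} completes the proof.
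\end{proof}

\subsection{The upper bound}
The points of $Y(v,w)$ that are only limits of products $BA$ are hard to describe. We therefore enlarge $Y(v,w)$ to a set parametrized by a projective variety. Let $e_1,\dots,e_n$ be the standard basis of $\CC^n$, and put
\[C^v_{q,t}=\operatorname{span}\{e_k:k\ge q,\ v_k\le t\}.\]
This space has dimension $\rho_v(q,t)$. A \textbf{$(v,w)$-grid} is a family of subspaces $U_{q,t}$, for $1\le q\le n+1$ and $0\le t\le n$, such that
\[\dim U_{q,t}=\rho_w(q,t),\qquad U_{q+1,t}\subseteq U_{q,t},\qquad U_{q,t-1}\subseteq U_{q,t},\qquad U_{q,t}\subseteq C^v_{q,t}.\]
A grid can exist only if $w\le v$. In any grid, comparing dimensions gives
\begin{equation}\label{eq:same}
U_{i+1,w_i}=U_{i+1,w_i-1}.
\end{equation}
Let $\wY(v,w)$ be the set of matrices $y$ for which some $(v,w)$-grid satisfies $y_i\in U_{i+1,w_i}$ for all $i$. The grids form a closed subset of a product of Grassmannians. So $\wY(v,w)$ is closed. It is also stable under scaling.

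\begin{lemma}\label{lem:hat}
If $w\le v$, then $Y(v,w)\subseteq\wY(v,w)$.
\end{lemma}
\begin{proof}
Specialize $A$ and $B$. The $j$th row $A_j$ of $A$ lies in $C^v_{j,w_j}$. We build a grid with $A_j\in U_{j,w_j}$ for all $j$, working by decreasing $q$ and increasing $t$ from $U_{n+1,t}=U_{q,0}=0$.

The spaces $U_{q+1,t}$ and $U_{q,t-1}$ both contain $U_{q+1,t-1}$. So their sum has dimension at most
\[\rho_w(q+1,t)+\rho_w(q,t-1)-\rho_w(q+1,t-1).\]
This number is $\rho_w(q,t)-1$ if $w_q=t$, and $\rho_w(q,t)$ otherwise. In the first case, add $A_q$ to the sum. The resulting space lies in $C^v_{q,t}$, whose dimension is at least $\rho_w(q,t)$. So it extends to a subspace $U_{q,t}\subseteq C^v_{q,t}$ of dimension $\rho_w(q,t)$.

Row $i$ of $BA$ is a combination of the rows $A_j$ with $j>i$ and $w_j<w_i$. It therefore lies in $U_{i+1,w_i}$. Since $\wY(v,w)$ is closed, the lemma follows.
\end{proof}

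\begin{lemma}\label{lem:split}
If $sw>w$, then $\wY(v,w)\subseteq\wY(v',w)$. If $sw<w$ and $i=w^{-1}(p+1)$, then
\[\wY(v,w)\cap\{y_{i\kappa}=0\}\ \subseteq\ \wY(v',w)\cup\wY(v',sw).\]
\end{lemma}
\begin{proof}
Let $H\subset\CC^n$ be the hyperplane on which the $\kappa$th coordinate vanishes. Then
\[C^{v'}_{q,t}=C^v_{q,t}\ \ (t\ne p),\qquad C^{v'}_{q,p}=C^v_{q,p+1}\cap H,\qquad C^v_{q,p-1}\subseteq H.\]
Let $y\in\wY(v,w)$, with grid $U$. Write $U_q^-=U_{q,p-1}$ and $U_q^+=U_{q,p+1}$. Let $i<j$ be the two positions at which $w$ takes the values $p$ and $p+1$, in either order. For a suitable $u\in\{w,sw\}$, we will make a $(v',u)$-grid by changing only the spaces $U_{q,p}$. This requires subspaces $W_q$ with
\begin{equation}\label{eq:W}
W_{q+1}\subseteq W_q,\qquad U_q^-\subseteq W_q\subseteq U_q^+\cap H,\qquad \dim W_q=\rho_u(q,p).
\end{equation}
Note that $\rho_u(q,p)-\dim U_q^-$ equals $1$ for $q\le u^{-1}(p)$, and $0$ otherwise.

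\emph{It suffices to choose $W_q$ for $q>i$.} Indeed, let $q\le i$ and suppose $W_{q+1}$ has been chosen. Then $\dim U_q^+=\dim U_q^-+2$, so $\dim(U_q^+\cap H)\ge\dim U_q^-+1$. The space $W_{q+1}+U_q^-$ lies in $U_q^+\cap H$. Its dimension is at most $\dim U_q^-+1$, because $U_{q+1}^-$ has codimension at most one in $W_{q+1}$. So it extends to a space $W_q$ satisfying \eqref{eq:W}.

By \eqref{eq:same}, the new grid witnesses $y\in\wY(v',u)$ as soon as
\begin{equation}\label{eq:rows}
y_l\in U_{l+1}^-\ \text{ for }l=u^{-1}(p),\qquad y_l\in U_{l+1}^+\ \text{ for }l=u^{-1}(p+1).
\end{equation}
The conditions on the other rows are unchanged. If $u=w$, then \eqref{eq:rows} already holds. There are three cases.

\smallskip
\noindent\emph{Case 1: $sw>w$.} Here $w_i=p$. Take $u=w$ and $W_q=U_q^-$ for $q>i$.

\smallskip
\noindent\emph{Case 2: $sw<w$ and $U_{i+1,p}\subseteq H$.} Then $U_{q,p}\subseteq H$ for all $q>i$. Take $u=w$ and $W_q=U_{q,p}$ for $q>i$.

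\smallskip
\noindent\emph{Case 3: $sw<w$ and $U_{i+1,p}\not\subseteq H$.} Since $w_j=p$ and $j>i$, the space $U_{i+1}^-$ has codimension one in $U_{i+1,p}$. It lies in $H$, so $U_{i+1,p}\cap H=U_{i+1}^-$. We have $y_i\in U_{i+1,p}$ by \eqref{eq:same}, and $y_i\in H$ by the hypothesis $y_{i\kappa}=0$. Thus $y_i\in U_{i+1}^-$. Also $y_j\in U_{j+1,p}\subseteq U_{j+1}^+$. So \eqref{eq:rows} holds for $u=sw$. Take this $u$, and $W_q=U_q^-$ for $q>i$.
\end{proof}

\begin{proposition}\label{prop:upper}
For every $w\in S_n$ we have $\dim\wY(v,w)\le d(v,w)$, where $\dim\emptyset=-\infty$.
\end{proposition}
\begin{proof}
If $v$ is the identity, a grid exists only for $w=v$. Then $y_i\in C^v_{i+1,i}=0$ for all $i$, so the claim holds.

Otherwise choose $s$ as above. If $sw>w$, apply Lemmas~\ref{lem:split} and~\ref{lem:rec} and induction. Suppose $sw<w$. Each irreducible component of $\wY(v,w)$ is a closed cone, so it contains $0$. It therefore meets the hyperplane $\{y_{i\kappa}=0\}$ in a set of codimension at most one. By Lemma~\ref{lem:split} and induction,
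\[\dim\wY(v,w)\le1+\max\{d(v',w),d(v',sw)\}.\]
The right side equals $d(v,w)$ by Lemma~\ref{lem:rec}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rank} and Corollary~\ref{cor:ainv}}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Proposition~\ref{prop:lower}, Lemma~\ref{lem:hat} and Proposition~\ref{prop:upper} give
\[d(v,w)\le\dim Y(v,w)\le\dim\wY(v,w)\le d(v,w).\]
In characteristic zero, the dimension of the image of a polynomial map is the generic rank of its Jacobian. The formula now follows from Proposition~\ref{prop:reg}.

The matrix $\mathcal J(v,w)$ has $O(n^2)$ rows and columns. Substitute independent uniformly random elements of $\{1,\dots,n^2\}$ for the indeterminates, and compute the rank of the resulting integer matrix. This rank never exceeds $d=d(v,w)$. A nonzero $d\times d$ minor of $\mathcal J(v,w)$ has degree $d<n^2/2$. By the Schwartz--Zippel lemma \cite{Sch}, the rank equals $d$ with probability greater than $1/2$. The maximum over $t$ trials is wrong with probability less than $2^{-t}$.
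\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ainv}]
By Proposition~\ref{prop:reg}, $a(R_{v,w})=\reg(R_{v,w})+\inv(w)-\inv(v)$. Apply Theorems~\ref{thm:diag}, \ref{thm:rank} and~\ref{thm:width}.
\end{proof}

\begin{remark}
In Theorem~\ref{thm:rank}, the assumption on $v$ cannot be weakened to homogeneity of $J_{v,w}$. For $v=52341$ and $w=21354$, the ideal
\[J_{v,w}=\langle z_{11},\ z_{12}z_{21}+z_{13}z_{31}+z_{14}z_{41}\rangle\]
gives regularity $1$, but $\dim Y(v,w)=2=\inv(w)$. This pair is covered by Theorem~\ref{thm:width}.
\end{remark}

\subsection{Littlewood--Richardson coefficients}
We close by showing that the setting of Theorem~\ref{thm:rank} contains a classical problem from representation theory.

Fix $r\ge2$ and partitions $\lambda^1,\lambda^2,\lambda^3$, each with fewer than $r$ nonzero parts, whose total size is $r\theta$ for an integer $\theta$. For $1\le i\le3$ and $1\le l<r$, put
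\[n_{i,l}=\lambda^i_l-\lambda^i_{l+1}+2,\qquad N_i=1+\sum_{l<r}n_{i,l}.\]
Let $u^i\in S_{N_i}$ have first $r$ entries $1,\ 1+n_{i,1},\ 1+n_{i,1}+n_{i,2},\ \dots,\ N_i$, followed by the remaining values in increasing order. Put $m=4r+\theta$ and $N=r+N_1+N_2+N_3$. Define
\[v=(N+1,\dots,N+m,1,\dots,N),\qquad w=1_r\oplus\big(1_{m-r}\ominus(u^1\oplus u^2\oplus u^3)\big)\oplus1_r.\]
Here $1_k$ is the identity of $S_k$, and $\oplus$ and $\ominus$ are the direct and skew sums of permutations. Then $v$ avoids $321$ and $w$ avoids $4321$.

\begin{proposition}\label{prop:LR}
Let $e=r(r+3)+\sum_{i,l}l\,n_{i,l}$. Then $w\le v$, and $a(R_{v,w})=-e$ if and only if $V_{\lambda^1}\otimes V_{\lambda^2}\otimes V_{\lambda^3}$ contains a nonzero $\mathrm{SL}_r$-invariant.
\end{proposition}
\begin{proof}
We have $M^{(v)}=\left(\begin{smallmatrix}Z&I_m\\I_N&0\end{smallmatrix}\right)$, where $Z$ is a generic $m\times N$ matrix. Split the columns of $Z$ after the first $r$ into three blocks of sizes $N_1,N_2,N_3$. Put $o_i=N_1+\dots+N_{i-1}$ and $t_{i,l}=n_{i,1}+\dots+n_{i,l}$.

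The essential set of $w$ consists of $(m,N)$, with rank $r$, and the boxes $(m+o_i+r,\ r+o_i+t_{i,l})$, with rank $r+o_i+l$. Clear columns using the rows of $I_N$. The rank conditions then say that $Z$ has rank at most $r$, and that the first $t_{i,l}$ columns of block $i$ have rank at most $l$. They hold at $Z=0$, so $w\le v$. Let $X=\operatorname{Spec}R_{v,w}$.

Let $\mathcal F$ be the smooth projective variety parametrizing an $r$-plane $F\subset\CC^m$ together with three complete flags $F_{i,1}\subset\dots\subset F_{i,r-1}\subset F$. The vector bundle
\[\mathcal E=F^{\oplus(r+3)}\oplus\bigoplus_{i,l}F_{i,l}^{\oplus n_{i,l}}\]
has rank $e$, and one summand for each column of $Z$. Its total space maps properly onto $X$. The map is birational, since general columns determine $F$ and the flags. As $X$ has rational singularities, its graded canonical module is
\[\bigoplus_{j\ge0}H^0\big(\mathcal F,\ \mathcal L\otimes\operatorname{Sym}^j\mathcal E^*\big),\qquad \mathcal L=\omega_{\mathcal F}\otimes\det\mathcal E^*,\]
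with the $j$th summand in degree $e+j$. So $a(R_{v,w})=-e$ exactly when $H^0(\mathcal F,\mathcal L)\ne0$.

We have $\omega_{\mathcal F}=(\det F)^{m-3(r-1)}\otimes\bigotimes_{i,l}(\det F_{i,l})^2$. Hence
\[\mathcal L=(\det F)^\theta\otimes\bigotimes_{i,l}(\det F_{i,l}^*)^{\lambda^i_l-\lambda^i_{l+1}}.\]
By the Borel--Weil theorem, the pushforward of $\mathcal L$ to the Grassmannian of $r$-planes is
\[(\det F)^\theta\otimes S_{\lambda^1}F^*\otimes S_{\lambda^2}F^*\otimes S_{\lambda^3}F^*.\]
This is a direct sum of bundles $S_\nu F^*$ with $\nu_1\ge\dots\ge\nu_r$ and $\sum_l\nu_l=0$. Since $m>r$, such a bundle has a nonzero section exactly when $\nu_r\ge0$, that is, when $\nu=0$. The multiplicity of $\nu=0$ is the dimension of the space of $\mathrm{SL}_r$-invariants.
\end{proof}

The size of the pair $v,w$ is linear in $r$ and the sizes of the partitions. So any algorithm for the regularity in the setting of Theorem~\ref{thm:rank} decides whether a Littlewood--Richardson coefficient is nonzero. That special case does have a deterministic polynomial-time solution, by way of the saturation theorem of Knutson--Tao \cite{KT,MNS}. We do not know whether the general case has one.

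\end{document}
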